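\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\up}[1]{^{\uparrow #1}}
\newcommand{\dn}[1]{^{\downarrow #1}}

\title{Dynamic Edge Coloring of Forests with One Extra Color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{recourse}, the number of edges recolored per update, needed to keep a proper $(\Delta+c)$-edge-coloring of a fully dynamic forest with $n$ vertices and maximum degree $\Delta$. Kaplan, Naori and Sadeh gave a randomized algorithm with expected recourse $\Theta(\min\{\Delta/c,\log_\Delta n\})$, proved it optimal for $c=0$, and left its optimality for $c\ge1$ open. We show that it is far from optimal. For every $\Delta$, a \emph{deterministic} algorithm with \emph{one} extra color achieves amortized recourse $2^{2^{O(\log^* n)}}$.

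In three regimes we obtain $O(1)$ recourse, which matches the known lower bounds. With $c=1$ we obtain it deterministically and in the worst case on rooted forests, and in expectation, amortized, on all forests when $\Delta\ge C\log n$ for a constant $C$. We also obtain it deterministically, amortized, on all forests when $c$ is at least a fixed iterate of the logarithm of $n$. We do not reach $O(1)$ in general, and we show that our main tool cannot: keeping a dynamic forest oriented with constant out-degree requires $\Omega(2^{\log^* n})$ amortized flips, even offline.
\end{abstract}

\section{Introduction}

A forest of maximum degree $\Delta$ has a proper edge coloring with $\Delta$ colors. If its edges arrive online and colors cannot be revised, then $2\Delta-1$ colors may be needed~\cite{BMN}. Between these extremes, an algorithm with $\Delta+c$ colors must sometimes recolor old edges. The number of edges it recolors in an update is its \emph{recourse}.

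Kaplan, Naori and Sadeh~\cite{KNS} studied this trade-off on forests. In the fully dynamic model, where edges are both inserted and deleted, their randomized algorithm \textsc{DistMaint} has expected recourse $\Theta(\min\{\Delta/c,\log_\Delta n\})$. They proved that $\Omega(\log_\Delta n)$ is necessary for $c=0$. For $c\ge1$ their lower bound is only $\Omega(1)$, whereas their upper bound can be as large as $\log n/\log\log n$. Deterministically, they obtained $O(1)$ amortized recourse only for rooted forests with $2\Delta-2$ colors. They asked whether \textsc{DistMaint} is optimal, and whether the deterministic bound extends to unrooted forests or smaller palettes. The strongest statement one could hope for is a positive answer to the following question.

\begin{center}
\fbox{\parbox{0.85\textwidth}{Does one extra color suffice for constant recourse on every fully dynamic forest?}}
\end{center}

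\medskip\noindent\textbf{\large Our results.}
We answer this question up to a factor of $2^{2^{O(\log^* n)}}$, which grows more slowly than every fixed iterate of the logarithm. The algorithm is deterministic, uses $\Delta+1$ colors, and works for every $\Delta$. On rooted forests, and on forests with $\Delta\ge C\log n$, the answer is exactly yes. Table~\ref{tab} lists the bounds. Our bounds for unrooted forests are amortized, while that of \textsc{DistMaint} holds in expectation for each update.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Forests & Extra colors & Guarantee & Recourse & Source\\ \hline\hline
All & $c\ge1$ & rand., per update & $O(\min\{\Delta/c,\log_\Delta n\})$ & \cite{KNS}\\
All & $c\ge1$ & det., worst case & $O(\log_{c+1}n)$ & \cite{SK}\\
Rooted & $c=\Delta-2$ & det., amortized & $O(1)$ & \cite{KNS}\\ \hline
All & $c\ge1$ & det., amortized & $2^{2^{O(\log^* n)}}$ & Thm.~\ref{thm:main}\\
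Rooted & $c\ge1$ & det., worst case & $O(1)$ & Thm.~\ref{thm:rooted}\\
$\Delta\ge C\lg n$ & $c\ge1$ & rand., amortized & $O(1)$ & Thm.~\ref{thm:large}\\
All & $c\ge\lg^{(j)}n$, $j$ fixed & det., amortized & $O(1)$ & Thm.~\ref{thm:more}\\ \hline
\end{tabular}
\caption{Upper bounds for fully dynamic forests. Randomized bounds are in expectation against an oblivious adversary.}\label{tab}
\end{table}

Our three constant bounds are optimal wherever the lower bounds of~\cite{KNS} apply. These give $\Omega(1)$ amortized recourse, even on rooted forests, in two cases: for deterministic algorithms when $c\le\Delta-2$ and $n\ge n_0(\Delta,c)$, and for randomized algorithms when $c\le\Delta-2$ is constant and $n=\Omega(\Delta^2)$.

Our algorithms rely on orientations of small out-degree. We prove that constant out-degree costs $\Omega(2^{\log^* n})$ amortized flips (Theorem~\ref{thm:lb}). This limits the method, but it is not a lower bound for coloring.

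\medskip\noindent\textbf{\large Paper organization.}
Section~\ref{sec:overview} states the theorems and outlines the proofs. Section~\ref{sec:color} turns certain decompositions of a forest into colorings, and Section~\ref{sec:split} maintains these decompositions. Section~\ref{sec:lb} proves the lower bound, and Section~\ref{sec:end} lists what remains open.

\subsection{Related Work}

On general graphs, Ghaffari and Peng~\cite{GP} maintain a $(1+\epsilon)\Delta$-edge-coloring in expected update time $\mathrm{poly}(1/\epsilon)$ when $\Delta=\widetilde\Omega(\epsilon^{-2})$. This needs $\widetilde\Omega(\sqrt\Delta)$ extra colors. For arboricity $\alpha$, the algorithms of~\cite{BCPS,CRV,SK} use $\Delta+O(\alpha)$ colors and have logarithmic or polylogarithmic recourse.

Brodal and Fagerberg~\cite{BF} maintain constant out-degree in a forest with $O(\log n)$ amortized flips. Kowalik~\cite{Kow} obtains out-degree $O(\log n)$ with $O(1)$ flips, and He, Tang and Zeh~\cite{HTZ} interpolate between the two. Very recently, Hiken and Wein~\cite{HW} and the preprint~\cite{LL} obtained constant out-degree with $O(\log\log n)$ flips, and the preprint~\cite{IL} obtains an iterated-logarithmic bound. We therefore claim no priority for our orientation upper bound, Lemma~\ref{lem:orient}, which may be subsumed by~\cite{IL}. We prove it in the form we need and use none of these results. To our knowledge no superconstant lower bound was known for arbitrary constant out-degree; see the discussion in~\cite{IL}.

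Several ideas are borrowed. Our reset rules are modeled on~\cite{BF}, and viewing resets as touches follows the flipping game of~\cite{KS}. Dyadic time scales appear in~\cite{Kow}. Lemma~\ref{lem:small} uses the bit trick of Cole and Vishkin~\cite{CV}. Lemma~\ref{lem:sets} is in the spirit of stabbing interval chains~\cite{AKNSS}, and it uses the Ramsey argument for monotone paths of~\cite{FPSS,MS}. Turning times into digit positions, as in Section~\ref{sec:lb}, resembles the recursion in~\cite{BNSV}.

\subsection{Preliminaries}

The forest $F$ has $n$ vertices, starts empty, and always has maximum degree at most $\Delta$, where $\Delta\ge3$. In the \emph{rooted} model, an insertion makes a root the child of a vertex in another tree, and a deletion makes the child endpoint a root. We write $\lg$ for $\log_2$ and $\lg^{(j)}$ for its $j$-fold iterate, raised to $1$ if it is smaller. We assume that $n$ exceeds a suitable constant.

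A \emph{$k$-orientation} directs the edges so that all out-degrees are at most $k$. A \emph{flip} reverses an edge. A \emph{split} partitions the edges into sets $R$ and $H$, and directs $R$ so that every vertex has at most one out-edge, its \emph{parent edge}. The in-edges of a vertex in $R$ are its \emph{child edges}. The \emph{degree} of a split is the maximum degree of $H$.

An edge at $v$ is \emph{special at $v$} if it is the parent edge of $v$, an edge of $H$, or a child edge whose child is incident with $H$. A split is \emph{sparse} if at most two edges are special at each vertex.

A \emph{change} adds one edge to, or removes one edge from, an orientation or a split. Our algorithms are built in layers. After an update, each layer finishes its work and passes its net changes to the next, removals first. All conditions that we put on orientations and splits survive the removal of edges, so every layer always sees a valid input.

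\section{Technical Overview}\label{sec:overview}

\subsection{Rooted Forests}

\begin{theorem}\label{thm:rooted}
A proper $(\Delta+1)$-edge-coloring of a fully dynamic rooted forest can be maintained deterministically with $O(1)$ worst-case recourse.
\end{theorem}

Each vertex gives its child edges distinct labels from $\{1,\dots,\Delta-1\}$ and ignores the label of its parent edge. The edges with a given label form downward paths, and a vertex is interior to at most one of these paths. Each path can therefore use three colors, namely its label and the two spare colors. A path with three colors can always be repaired locally.

\subsection{General Forests}

\begin{theorem}[Main theorem]\label{thm:main}
For every $\Delta\ge3$, a proper $(\Delta+1)$-edge-coloring of a fully dynamic forest can be maintained deterministically with amortized recourse $2^{2^{O(\log^* n)}}$. The hidden constant is absolute.
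\end{theorem}

We maintain a split and run the rooted scheme on $R$. If $\Delta$ is large compared with the degree of the split, we label $H$ first, so that no label appears at too many children of one vertex. The rooted scheme can then work around $H$. If $\Delta$ is small, we use a sparse split, in which $H$ consists of paths that barely interact.

Both kinds of split are maintained by simple reset rules. To analyze them, we let each vertex compute a few \emph{checkpoints} from the times of its own resets. Two vertices whose resets alternate often enough share a checkpoint. The graph is a forest at every checkpoint, so this can happen only rarely. The same tools give two more optimal bounds.

\begin{theorem}\label{thm:large}
There is a constant $C$ such that, for $\Delta\ge C\lg n$, a proper $(\Delta+1)$-edge-coloring of a fully dynamic forest can be maintained with $O(1)$ expected amortized recourse against an oblivious adversary.
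\end{theorem}

\begin{theorem}\label{thm:more}
Fix $j\ge1$. For $c\ge\lg^{(j)}n$, a proper $(\Delta+c)$-edge-coloring of a fully dynamic forest can be maintained deterministically with $O(1)$ amortized recourse, where the constant depends only on $j$.
\end{theorem}

\subsection{A Limit of the Method}

A split of degree $d$ gives a $(d+1)$-orientation. The next theorem therefore rules out splits of constant degree with $O(1)$ amortized changes.

\begin{theorem}\label{thm:lb}
Fix $k\ge1$. For all large $n$ there is an update sequence on an $n$-vertex forest of maximum degree $4k$ for which every sequence of $k$-orientations makes $\Omega(2^{\log^* n})$ flips per update on average.
\end{theorem}

\section{Coloring Algorithms: A Formal Account}\label{sec:color}

\subsection{Two Spare Colors}

A \emph{labeling} gives some edges labels from $\{1,\dots,\Delta-1\}$ and declares at most two edges \emph{loose} at each vertex. An edge is \emph{flexible} if it is loose at both ends, and \emph{rigid} otherwise. Two adjacent edges with the same label \emph{clash}. The labeling is \emph{valid} if the following hold.
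\begin{itemize}
\item Every unlabeled edge is flexible.
\item If two edges clash at $v$, then both are loose at $v$ and at least one is flexible.
\end{itemize}
In a valid labeling, an edge clashes with at most one edge at each end, and no two rigid edges clash. A \emph{core} is a maximal clash-free set $M$ of labeled edges that contains all rigid edges. The edges of $F-M$ are flexible, so they form vertex-disjoint paths. By maximality,
\begin{equation}\label{eq:three}
\text{no three consecutive edges of such a path have the same label.}
\end{equation}

\begin{lemma}\label{lem:spare}
Suppose that we maintain a valid labeling in which, for every core $M$, the paths of $F-M$ have at most six edges. Then we can maintain a proper $(\Delta+1)$-edge-coloring that recolors $O(s)$ edges whenever $s$ edges are added, removed, relabeled, or switched between rigid and flexible.
\end{lemma}

\begin{proof}
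We maintain a core $M$. Its edges are colored by their labels, and the paths of $F-M$ are colored by $\Delta$ and $\Delta+1$. To update $M$, drop the $s$ affected edges, add those that are now rigid, and evict the flexible edges that clash with them. Then extend $M$ greedily. An edge added in the last step is either affected or used to clash with a dropped or evicted edge. Thus $M$ changes in $O(s)$ edges. Finally, recolor every path of $F-M$ that contains an edge new to $F-M$.
\end{proof}

\subsection{Splits of Bounded Degree}

\begin{lemma}\label{lem:bounded}
Suppose that we are given a dynamic split of degree at most $d$, where $d\ge0$.
\begin{enumerate}
\item If $\Delta>10d$, a proper $(\Delta+1)$-edge-coloring can be maintained deterministically with worst-case recourse $O(d+1)$ per change.
\item If $\Delta\ge100d$ and $d\ge\lg n$, it can be maintained with expected recourse $O(1)$ per change, for every fixed sequence of changes.
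\end{enumerate}
\end{lemma}

\begin{proof}
Call a label \emph{free} at $p$ if it is on no child edge and no $H$-edge of $p$. We maintain four invariants.
\begin{enumerate}
\item[(a)] All $H$-edges are labeled, and adjacent ones have distinct labels.
\item[(b)] For each vertex $p$ and each label, fewer than $\Delta/2+1$ children of $p$ have an $H$-edge with that label.
\item[(c)] The labeled child edges of a vertex have distinct labels, and no $R$-edge has the label of an adjacent $H$-edge.
\item[(d)] A child edge of $p$ is unlabeled only if no label is free at $p$.
\end{enumerate}
If $p$ has an unlabeled child edge, then it has $\Delta-1$ other child edges and $H$-edges. So it has no parent and no second unlabeled edge. The loose edges at a vertex are its parent edge, the child edge that clashes with the parent edge, and the unlabeled child edge, whichever of these exist. This labeling is valid. Two loose edges at a vertex have the same label, so by~\eqref{eq:three} the paths outside a core have at most two edges. A label change alters loose edges only at the two ends of the edge. By Lemma~\ref{lem:spare}, it suffices to count label changes.

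\emph{Labeling a child edge $wp$.} Suppose that some label is free at $p$. If one of these is on no $H$-edge of $w$, we use it. Otherwise $d\ge1$ and at most $d$ labels are free, so $p$ has at least $\Delta-1-2d$ labeled child edges. Fix a free label $\mu$. At most $d$ of these edges carry the label of an $H$-edge of $w$. Fewer than $\Delta/2+1$ of them lead to a child with an $H$-edge labeled $\mu$. Since $\Delta\ge6d+4$, some labeled child edge $w'p$ is of neither kind. We give its label to $wp$ and give $\mu$ to $w'p$. This preserves (a)--(c) and frees no label anywhere.

\emph{Labeling an $H$-edge $uv$.} Call a label \emph{popular} at $p$ if at least $\Delta/2$ children of $p$ have it on an $H$-edge. At most $2d$ labels are popular at $p$. We choose a label that is on no other $H$-edge of $u$ or $v$ and is popular at neither of their parents. This excludes at most $6d<\Delta-1$ labels. As $u$ and $v$ are not siblings, (b) is preserved. We then unlabel the at most four adjacent $R$-edges that have the chosen label.

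\emph{Processing a change.} A new $H$-edge is labeled as above. When $w$ gets a parent, we erase the labels of its $H$-edges and label them again one by one, which keeps (b). After these steps, or after a removal, only $O(d+1)$ edges violate (d). Each of them is new, has just been unlabeled, or is the unlabeled child edge of a vertex where a label became free. We label them as above, while their parents have free labels. This proves the first claim.

For the second claim, a new $H$-edge takes a uniformly random label among those not on adjacent $H$-edges, and keeps it. Everything else is as before, so a change costs $O(1)$ if (b) holds before and after it. Otherwise we recolor from scratch at cost less than $n$, rebuilding the labels of $R$ as soon as (b) holds again.

Conditioned on earlier choices, an $H$-edge takes a given label with probability at most $2/\Delta$. The children of $p$ have at most $d\Delta$ $H$-edges, and no two children share one. With $h=\lceil\Delta/2\rceil$, invariant (b) fails at a given moment with probability at most
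\[
n\Delta\binom{d\Delta}{h}\Big(\frac2\Delta\Big)^{h}\le n\Delta\Big(\frac{4ed}{\Delta}\Big)^{h}\le n2^{-\Delta}\le n^{-99}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
A rooted forest is a split of degree $0$, and each update is one change. Apply the first part of Lemma~\ref{lem:bounded}.
\end{proof}

\subsection{Sparse Splits}

\begin{lemma}\label{lem:sparsecolor}
Given a dynamic sparse split, a proper $(\Delta+1)$-edge-coloring can be maintained deterministically with worst-case recourse $O(1)$ per change.
\end{lemma}

\begin{proof}
By sparsity, $H$ consists of paths, and a vertex with two $H$-edges has no parent. An $H$-edge gets label $1$ if both of its ends have two $H$-edges, and is unlabeled otherwise. A vertex with two $H$-edges \emph{bans} label $1$. A vertex with one $H$-edge and a labeled parent edge bans the label of that parent edge.

Every vertex gives its child edges distinct labels that it does not ban. A vertex that bans a label has at most $\Delta-2$ children, so it has enough labels. The only exception is a vertex with $\Delta$ children, which leaves one child edge unlabeled.

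When a ban appears or changes, the vertex relabels at most one child edge. That vertex already has two special edges, so none of its children is incident with $H$. Hence the relabeling affects no other ban, and every change causes $O(1)$ label changes.

At a vertex incident with $H$, the loose edges are its $H$-edges and its parent edge. At any other vertex they are as in Lemma~\ref{lem:bounded}. The only clashes at a vertex incident with $H$ are between two $H$-edges, which are flexible. So the labeling is valid.

Consider a path outside a core $M$. If it has no $H$-edge, then it has at most two edges, as before. In a run of consecutive $H$-edges, all but the first and the last have label $1$. By~\eqref{eq:three}, a run has at most four edges.

Suppose that the path continues beyond a run at a vertex $z$. It must use the parent edge $zp$. This edge is loose at $p$, so $p$ is not incident with $H$. If the path went on, its next edge would be the parent edge of $p$, which would be the only edge clashing with $zp$. Then $zp$ could be added to $M$, a contradiction. So the path ends at $p$. It has at most six edges, and Lemma~\ref{lem:spare} applies.
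\end{proof}

\subsection{More Extra Colors}

\begin{lemma}\label{lem:many}
Given a dynamic $k$-orientation, a proper $(\Delta+5k)$-edge-coloring can be maintained deterministically with worst-case recourse $O(1)$ per change.
\end{lemma}

\begin{proof}
Give each new edge one of $\Delta+k-1$ labels, different from those of the other in-edges of its head and the other out-edges of its tail. An edge is colored by its label unless its head has an out-edge with the same label. This partial coloring is proper. At each vertex, at most $k$ out-edges and $k$ in-edges are left over. Whenever an edge becomes a leftover, we color it greedily from $4k-1$ further colors. A change affects the status of at most one other edge.
\end{proof}

\section{Orientations and Splits: A Formal Account}\label{sec:split}

Each process in this section runs in \emph{steps}, where a step is an update or a \emph{reset}. A reset makes at least one \emph{move}, meaning a flip or a change of parent. We analyze \emph{segments} of at most $T$ consecutive steps. Within a segment, steps are numbered from $0$, and $F_t$ is the forest after step $t$. A reinserted edge counts as a new edge, and $m$ is the number of edges that are present at the start or inserted later.

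\begin{lemma}\label{lem:segment}
If every segment has at most $Am$ moves, where $A\ge1$ and $An\le T/2$, then the process makes $O(A)$ amortized moves per update.
\end{lemma}

\begin{proof}
Take a prefix of the execution with $u$ updates and $f$ moves, and cut it into segments of length $T$, the last possibly shorter. At most $(u+f)/T$ segments follow the first, and each starts with fewer than $n$ edges. Thus $f\le Au+(u+f)/2$, so $f\le(2A+1)u$. In particular, every cascade of resets ends.
\end{proof}

\subsection{Checkpoints}

Let $T_0=T\ge2$ and $T_{i+1}=\max\{2,\lceil\lg T_i\rceil\}$. For distinct integers $x,y\ge0$, let $\lev(x,y)$ be the position of the most significant bit in which they differ. Put $x\dn{i}=2^i\lfloor x/2^i\rfloor$ and $x\up{i}=x\dn{i}+2^i$. We use three elementary facts.
\begin{itemize}
\item If $x<y$ and $g=\lev(x,y)$, then $x<x\up g=y\dn g\le y$.
\item If $i>\lev(x,y)$, then $x\dn i=y\dn i$ and $x\up i=y\up i$.
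\item If $x<y<z$, then $\lev(x,y)\ne\lev(y,z)$, and $\lev(x,z)$ is the larger of the two.
\end{itemize}
Sets $A$ and $B$ \emph{alternate} at $x_1<\dots<x_\ell$ if these points belong alternately to $A$ and to $B$. Let $\ell_j=2^{j+2}-2$.

\begin{lemma}\label{lem:small}
For every $j\ge0$ there is a map $\Lambda_j$ on subsets of $\{0,\dots,T-1\}$ with $A\subseteq\Lambda_j(A)$ and $|\Lambda_j(A)|\le(3|A|)^jT_j$ that has the following property. If $A$ and $B$ alternate at $x_1<\dots<x_{\ell_j}$, then $\Lambda_j(A)\cap\Lambda_j(B)$ meets $[x_1,x_{\ell_j}]$.
\end{lemma}

\begin{proof}
Let $\Lambda_0(A)=\{0,\dots,T-1\}$. For $j\ge1$, let $\Lev_x(A)=\{\lev(x,y):y\in A\setminus\{x\}\}$, which is a subset of $\{0,\dots,T_1-1\}$. Using the map $\Lambda_{j-1}$ for this smaller universe, define
\[
\Lambda_j(A)=A\cup\{x\up i,\ x\dn i:\ x\in A,\ i\in\Lambda_{j-1}(\Lev_x(A))\},
\]
discarding values that are at least $T$. The size bound follows by induction. Now consider the sequence of levels $\lev(x_h,x_{h+1})$, in which consecutive terms differ.

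Suppose that some $g=\lev(x_h,x_{h+1})$ exceeds both of its neighbors in the sequence. Then $g=\lev(x_{h-1},x_{h+1})=\lev(x_h,x_{h+2})$. So the point $x_{h-1}\up g=x_h\up g\in(x_h,x_{h+1}]$ belongs to both $\Lambda_j(A)$ and $\Lambda_j(B)$.

Otherwise the sequence first decreases and then increases. It has $2s+1$ terms, where $s=\ell_{j-1}$, so it contains a monotone run of $s+1$ terms. Hence there are consecutive points $y_0,\dots,y_{s+1}$, listed in increasing or decreasing order, whose levels $g_h=\lev(y_h,y_{h+1})$ satisfy $g_0<\dots<g_s$. Say that $y_0\in A$ and $y_1\in B$.

For $h\ge1$ we have $g_h=\lev(y_0,y_{h+1})=\lev(y_1,y_{h+1})$. Thus $\Lev_{y_0}(A)$ and $\Lev_{y_1}(B)$ alternate at $g_1<\dots<g_s$. By induction, their images under $\Lambda_{j-1}$ share some $i\in[g_1,g_s]$. Note that $i>g_0$. If the $y_h$ increase, then $y_0\up i=y_1\up i\in(y_0,y_{s+1}]$ is a common point. If they decrease, then $y_0\dn i=y_1\dn i\in(y_{s+1},y_0]$ is one.
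\end{proof}

For large sets we need a number of checkpoints that is linear in the size of the set.

\begin{lemma}\label{lem:sets}
For every $j\ge1$ there are numbers $w=2^{2^{O(j)}}$ and $b=2^{O(j^2)}T_j^2$, and a map $\Lambda$ on subsets of $\{0,\dots,T-1\}$ with $|\Lambda(U)|\le b|U|$, that have the following property. If $U$ and $V$ alternate at $x_1<\dots<x_w$, then $\Lambda(U)\cap\Lambda(V)$ meets $[x_1,x_w]$.
\end{lemma}

\begin{proof}
\emph{The map.} Put $\eta_i=jT_i$ for $1\le i\le j+1$, and $\eta_{j+2}=0$. Say that a level has \emph{class} $i$ if it lies in $[\eta_{i+1},\eta_i)$. Write $U=\{u_1<\dots<u_p\}$. For each class $i$ with $2^{\eta_{i+1}}\le p$, and each multiple $z$ of $2^{\eta_{i+1}}$ in $[0,p]$, form the \emph{sample}
\[
\{u_a:\ 1\le a\le p,\ a\in\{z\up g,z\dn g\}\text{ for some level $g$ of class $i$}\}.
\]
Let $\Lambda(U)$ be the union of $\Lambda_j(A)$ over all samples $A$.

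Class $i$ has at most $2p/2^{\eta_{i+1}}$ samples, each contributing at most $(6jT_i)^jT_j$ points. For $i\le j$ we have $2^{\eta_{i+1}}\ge T_i^j$. Also $T_{j+1}^j\le(4j)^jT_j$. Hence
\[
|\Lambda(U)|\le2p\,(6j)^j\,T_j\,\big(j+T_{j+1}^j\big)\le 2^{O(j^2)}T_j^2\,p.
\]

\emph{Making the levels monotone.} Let $N=(2j+1)\ell_j$ and $w=2\cdot2^{N^4}+1$. The points $x_1,x_3,\dots,x_w$ are more than $2^{N^4}$ in number, and both $U$ and $V$ meet $[t,t')$ for any two of them $t<t'$. Let $a(t)$ and $a'(t)$ count the elements of $U$ and of $V$ below $t$. Give a triple $t<t'<t''$ of these points one of four colors, which records whether $\lev(a(t),a(t'))<\lev(a(t'),a(t''))$ and whether the same holds for $a'$.

We claim that some increasing sequence of $N+2$ points has all its consecutive triples of one color. Suppose not. For $t<t'$, let $\nu(t,t')\in\{0,\dots,N-1\}^4$ list, for each color, the largest number of triples in a sequence of that color ending with $t,t'$. Then $\nu(t,t')\ne\nu(t',t'')$ whenever $t<t'<t''$. So the sets $\{\nu(t,t'):t<t'\}$ are distinct for distinct $t'$. There are only $2^{N^4}$ such sets, a contradiction.

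Along this sequence, the levels between consecutive values of $a$ are monotone, and so are those of $a'$. Each of the two changes class at most $j$ times. Hence there are consecutive points $t_0<\dots<t_\ell$ of the sequence, with $\ell=\ell_j$, along which neither changes class.

\emph{Finding the samples.} Write $a_h=a(t_h)$ and $g_h=\lev(a_{h-1},a_h)$, and let $i$ be the class of these levels. Note that $2^{\eta_{i+1}}\le 2^{g_1}\le|U|$. If the $g_h$ increase, take $z=a_0\dn{\eta_{i+1}}$, so that $z\up{g_h}=a_{h-1}\up{g_h}\in(a_{h-1},a_h]$. If they decrease, take $z=a_\ell\dn{\eta_{i+1}}$, so that $z\dn{g_h}=a_h\dn{g_h}\in(a_{h-1},a_h]$.

In both cases, the sample of $U$ given by $i$ and $z$ meets all $\ell$ intervals $[t_{h-1},t_h)$. Some sample of $V$ does so as well. These two samples alternate at $\ell$ points of $[t_0,t_\ell)$, and Lemma~\ref{lem:small} completes the proof.
\end{proof}

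\subsection{Orientations and Splits of Bounded Degree}

\begin{lemma}\label{lem:orient}
For $1\le j\le\log^* n$, an orientation of a dynamic forest with out-degree $2^{2^{O(j)}}\lg^{(j)}n$ can be maintained deterministically with $2^{2^{O(j)}}$ amortized flips.
\end{lemma}

\begin{proof}
Take $T=2^n$, and take $w,b,\Lambda$ from Lemma~\ref{lem:sets} with parameter $j+2$. Then $T_{j+2}^2=O(\lg^{(j)}n)$. We run the algorithm of~\cite{BF} with threshold $K=2wb$. New edges are directed arbitrarily. While some vertex has more than $K$ out-edges, we \emph{reset} it by flipping all of them.

Consider a segment with $q$ resets and $f$ flips, and let $U_v$ be the set of times at which $v$ is reset. The flips of an edge $uv$ occur alternately at resets of $u$ and of $v$. So if the edge is flipped $f_{uv}$ times, there are at least $\lfloor f_{uv}/w\rfloor$ times $t\in\Lambda(U_u)\cap\Lambda(U_v)$ with $uv\in F_t$.

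For each $t$, the forest $F_t$ has at most $|S|$ edges inside the set $S=\{v:t\in\Lambda(U_v)\}$. Summing over $t$ gives
\[
\sum_{uv}\lfloor f_{uv}/w\rfloor\le\sum_v|\Lambda(U_v)|\le bq .
\]
Therefore $f\le wbq+wm$. Since $f\ge Kq$, we get $f\le2wm$. Now apply Lemma~\ref{lem:segment}.
\end{proof}

\begin{lemma}\label{lem:pairs}
Suppose that a $k$-orientation of every dynamic $n$-vertex forest can be maintained with $f\ge1$ amortized flips. Then a split of degree at most $k^2$ can be maintained with $O(kf^2)$ amortized changes.
\end{lemma}

\begin{proof}
Orient $F$. Each vertex keeps its out-edges in slots $1,\dots,k$, and an edge keeps its slot while it remains an out-edge. For each $i<k$ we define an auxiliary graph $G_i$. For every vertex $v$ and every $i'>i$ such that slots $i$ and $i'$ of $v$ are occupied, $v$ \emph{creates} an edge of $G_i$ between the two heads.

The graph $G_i$ is a forest. To see this, separate every vertex of $F$ into a tail copy and a head copy, and contract all edges in slot $i$. The result is a forest that contains $G_i$. We maintain a $k$-orientation of each $G_i$.

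Put an edge $v\to p$ of $F$ in $H$ if some auxiliary edge created by $v$ is directed out of $p$. Otherwise put it in $R$. Of any two out-edges of $v$, at least one is in $H$, so this is a split. A vertex is the tail of at most $k$ edges of $H$ and the head of at most $k(k-1)$. Each change to the orientation of $F$ causes fewer than $k$ auxiliary updates. Each auxiliary update or flip moves at most two edges between $R$ and $H$.
\end{proof}

When we can afford logarithmic degree, a direct rule has no overhead.

\begin{lemma}\label{lem:pointer}
A split of degree at most $d=8(\lceil\lg n\rceil+5)$ can be maintained deterministically with $O(1)$ amortized changes.
\end{lemma}

\begin{proof}
New edges enter $H$. While some vertex $p$ has more than $d$ edges in $H$, we \emph{reset} it: each of its $H$-neighbors takes $p$ as its parent, and the former parent edge of that neighbor moves to $H$.

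Take $T=16n$, so that $d=8(T_1+1)$. Consider a segment with $q$ resets and $f$ changes of parent, and root every $F_t$ arbitrarily. Cut the timeline of each vertex $v$ just before every update at $v$. In total there are at most $4m$ intervals during which their vertex has an edge.

In such an interval $J$ of $v$, let $t_J$ be the time divisible by the highest power of two. Consecutive changes of parent during $J$ go to different neighbors of $v$, and at most one neighbor lies above $v$ in $F_{t_J}$. Call a change \emph{downward} if it goes to a neighbor below $v$ in $F_{t_J}$. If $J$ has $x$ downward changes, then it has at most $2x+1$ changes in all.

Suppose that a reset of $p$ at time $\tau\in J$ causes a downward change of $v$. Then $t_J$ equals $\tau\up i$ or $\tau\dn i$ for some $0\le i\le T_1$, and $v$ is the unique neighbor above $p$ in $F_{t_J}$. So each reset causes at most $2(T_1+1)$ downward changes. Thus $f\le4m+dq/2$. Since $f\ge dq$, we get $f\le8m$. Now apply Lemma~\ref{lem:segment}.
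\end{proof}

\subsection{Sparse Splits}

A \emph{fork} in an oriented forest consists of a \emph{center} $z$ and three paths from $z$, each with at most three edges. The paths start with distinct edges, and the last edge of each is directed away from $z$.

\begin{lemma}\label{lem:sparse}
For $3\le\Delta\le n$, a sparse split can be maintained deterministically with $\Delta^{2^{O(\log^* n)}}$ amortized changes.
\end{lemma}

\begin{proof}
We direct new edges arbitrarily. While there is a fork, we \emph{reset} it by flipping the last edges of its three paths.

\emph{From the orientation to the split.} When there is no fork, all out-degrees are at most two. Let $H$ consist of the out-edges of vertices of out-degree two, and let $R$ be the remaining edges. We claim that every special edge at a vertex $z$ starts a path of at most three edges whose last edge is directed away from $z$.
\begin{itemize}
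\item For an out-edge of $z$, the edge itself is such a path.
\item An $H$-edge entering $z$ comes from a vertex with a second out-edge.
\item A child of $z$ has out-degree one. So any $H$-edge at that child enters it, and comes from a vertex with a second out-edge.
\end{itemize}
As there is no fork, the split is sparse. It changes by $O(1)$ per update or flip, so it remains to bound the number of flips.

\emph{Parameters.} Let $T=2^n$ and $j=\log^* T$, so that $T_j=2$. Put $\ell=\ell_j$ and $b=2(3\ell)^j$. Let $r=O(j^2)$ be the least even integer with $2^{r/2}>8b$. Put
\[
s=(48\ell r^2\Delta^6)^2,\qquad \beta=(4s)^r,\qquad I=\lceil\ell\lg\beta\rceil .
\]
Then $\beta^\ell\le2^I=\Delta^{2^{O(j)}}$. Since $\lg(4s)\le\sqrt s$, we also have $s\ge24r(I+1)\Delta^6$. Consider a segment with $q\ge1$ resets. We show that $q\le4r\Delta^62^Im$, after which Lemma~\ref{lem:segment} gives the result.

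\emph{Good resets.} A flip $\varphi$ of an edge $e$ is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] The edge $e$ has $2^I$ later flips, and all edges of the fork of $\varphi$ are present until the last of them.
\item[(G2)] For each $0\le i\le I$, in the closed interval from $\varphi$ to the $2^i$-th later flip of $e$, each of the other two edges flipped together with $\varphi$ is flipped at most $s2^i$ times.
\end{enumerate}
A reset is good if its three flips are good.

Call two edges \emph{near} if they lie on a common path of at most six edges. At any time, at most $\Delta^6$ edges are near a given edge. Regard all edges as deleted when the segment ends. A flip that violates (G1) is among the last $2^I$ flips of $e$ before the first deletion in its fork, and at that moment $e$ is near the deleted edge. So there are at most $\Delta^62^Im$ such flips.

Now fix $i$ and consider flips that satisfy (G1). Each of the $3q$ flips in the segment is counted in at most $\Delta^6(2^i+1)$ of the intervals in (G2). So at most $6q\Delta^6/s$ of these flips violate (G2) for this $i$. Altogether, the number of bad resets is at most $\Delta^62^Im+q/(4r)$. It therefore suffices to show that more than $q/(2r)$ resets are bad. Suppose the contrary.

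\emph{There are many chains.} Let $\nxt(\varphi)$ be the next flip of the same edge. The \emph{successors} of $\varphi$ are the two other flips in the reset of $\nxt(\varphi)$. Each flip is a successor of at most two flips. A \emph{chain} is a sequence $\varphi_1,\dots,\varphi_r$ of flips of good resets in which each $\varphi_{i+1}$ is a successor of $\varphi_i$.

Start at a uniformly random flip and move to uniformly random successors, stopping at a bad reset. At each step, any given flip is visited with probability at most $1/(3q)$. So we obtain a chain with probability at least $1/2$. Hence there are at least $3q\,2^{r-2}$ chains.

\emph{The ends of a chain share a checkpoint.} For a good flip $\varphi$, let $A_\varphi$ contain the time of the $\beta^h$-th flip of its edge for each $0\le h<\ell$, counting $\varphi$ as the first. The \emph{checkpoints} of $\varphi$ are the at most $b$ elements of $\Lambda_j(A_\varphi)$.

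Fix a chain, and let $\varphi_i$ flip the edge $e_i$ at time $\tau_i$. For $t\ge\tau_r$, let $n_i(t)$ count the flips of $e_i$ in $[\tau_i,t]$. During $[\tau_{i+1},t]$, the edge $e_i$ is flipped $n_i(t)-1\ge1$ times. Apply (G2) to $\nxt(\varphi_i)$ and to $\varphi_{i+1}$. It shows that $n_i(t)$ and $n_{i+1}(t)$ are within a factor $4s$ of each other whenever one of them is at most $2^I$. Consequently, if some $n_i(t)$ equals $\beta^h$ with $h<\ell$, then all of them are less than $\beta^{h+1}$.

For $0\le h<\ell$, let $x_h$ be the time of the $\beta^h$-th flip, counted from $\varphi_r$ for even $h$ and from $\varphi_1$ for odd $h$. The preceding bound gives $\tau_r=x_0<x_1<\dots<x_{\ell-1}$. By Lemma~\ref{lem:small}, $\varphi_1$ and $\varphi_r$ share a checkpoint $t\in[x_0,x_{\ell-1}]$. Every $n_i(t)$ is less than $\beta^\ell\le2^I$. So by (G1), all $r$ forks of the chain are present in $F_t$.

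\emph{There are few chains.} Let $z_i$ be the center of the fork of $\varphi_i$. Let $P_i$ be the path of this fork that ends with $e_i$, and for $i>1$ let $Q_i$ be the one that ends with $e_{i-1}$. The paths $P_i$ and $Q_{i+1}$ traverse $e_i$ in opposite directions, and $P_i$ and $Q_i$ start with different edges. Concatenate $P_1$, the reverse of $Q_2$, $P_2$, and so on up to $P_r$, writing each shared edge $e_i$ once. This walk never backtracks, so it is a path in $F_t$ through $z_1,\dots,z_r$.

Fix a rooting of every $F_t$ in advance. The path first ascends and then descends. We distinguish two cases.
\begin{itemize}
\item It leaves $z_{r/2+1}$ upward. Then for $2\le i\le r/2+1$, the path $P_i$ starts with the edge above $z_i$. So $\varphi_i$ is determined by $\varphi_{i-1}$ and $t$.
\item It leaves $z_{r/2+1}$ downward. Then for $i\ge r/2+2$, the path $Q_i$ starts with the edge above $z_i$. So $\varphi_{i-1}$ is determined by $\varphi_i$ and $t$.
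\end{itemize}
In either case the chain is specified by one end flip, one of its checkpoints, and at most $r/2$ binary choices. So there are at most $2\cdot3q\cdot b\cdot2^{r/2}$ chains. Comparing the two counts gives $2^{r/2}\le8b$, contrary to the choice of $r$.
\end{proof}

\subsection{Proofs of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:orient} with $j=\log^* n$ maintains a $k$-orientation with $f$ amortized flips, where $k,f\le2^{2^{O(\log^* n)}}$. If $\Delta>10k^2$, then Lemma~\ref{lem:pairs} and the first part of Lemma~\ref{lem:bounded} give amortized recourse $O(k^3f^2)$. If $\Delta\le10k^2$, then Lemmas~\ref{lem:sparse} and~\ref{lem:sparsecolor} give amortized recourse $(10k^2)^{2^{O(\log^* n)}}$. Both bounds are $2^{2^{O(\log^* n)}}$.
\end{proof}

The first case uses the orientation as a black box. Any algorithm with constant out-degree and $f$ amortized flips thus gives recourse $O(f^2)$ with one extra color, for all $\Delta$ above an absolute constant.

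\begin{proof}[Proof of Theorem~\ref{thm:large}]
The changes made by Lemma~\ref{lem:pointer} depend only on the update sequence. Apply the second part of Lemma~\ref{lem:bounded} to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Lemma~\ref{lem:orient} with parameter $j+1$ gives out-degree $k=O(\lg^{(j+1)}n)$ with $O(1)$ amortized flips, where the constants depend on $j$. Once $n$ exceeds a constant depending on $j$, we have $5k\le\lg^{(j)}n$, and Lemma~\ref{lem:many} applies. For smaller $n$, every algorithm has bounded recourse.
\end{proof}

\section{A Lower Bound for Orientations}\label{sec:lb}

Let $G$ be an $L$-regular bipartite graph with sides $U$ and $V$. A \emph{$\rho$-round schedule} of $G$ assigns to each edge $\rho$ consecutive nonempty intervals of $\{0,\dots,T-1\}$, called its \emph{rounds}. The edge is present exactly during its rounds. It points to $V$ in odd rounds and to $U$ in even rounds. We require two properties.
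\begin{enumerate}
\item[(S1)] At every time, each vertex has at most one out-edge, and there is no directed cycle. In particular, the edges that are present form a forest.
\item[(S2)] For each $i\le\rho$ and each vertex $x$ on the side to which edges point in round $i$, there is a time $\tau_i(x)$ at which all $L$ edges of $x$ are in round $i$.
\end{enumerate}

\begin{lemma}\label{lem:double}
Let $\rho$ be odd. If an $L$-regular graph on $N$ vertices has a $\rho$-round schedule with $T$ times, then some $L$-regular graph on $NL^T$ vertices has a $(2\rho+1)$-round schedule with $(L+2)^T$ times.
\end{lemma}

\begin{proof}
\emph{The graph.} An \emph{anchor} is a string in $\{1,\dots,L\}^T$, whose positions are indexed by the old times. The new vertices are pairs of an old vertex and an anchor. For $v\in V$, put $a(v)=\tau_1(v)$ and number the edges of $v$ from $1$ to $L$.

For each old edge $e=uv$, with $v\in V$, and each anchor $z$, create an edge $(e,z)$ between $(u,z)$ and $(v,y)$. Here $y$ is obtained from $z$ by shifting the digit in position $a(v)$ cyclically by the number of $e$. All edges of $(u,z)$ have anchor $z$. The anchors of the edges of $(v,y)$ agree with $y$ outside position $a(v)$, and are pairwise different in that position.

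\emph{The schedule.} The new times are the strings in $\{0,\dots,L+1\}^T$, ordered lexicographically with position $T-1$ the most significant. At a new time $t$, the \emph{age} of $(e,z)$ is the most significant position in which $t$ and $z$ differ, or $-1$ if $t=z$. Let $\theta$ be this age.
\begin{itemize}
\item If $\theta$ precedes the first round of $e$, then $(e,z)$ is in round $0$ and points to $U$.
\item If $\theta$ lies in round $i$ of $e$, then $(e,z)$ is in round $-i$ when $t<z$ and in round $i$ when $t>z$. It points as $e$ does in round $i$.
\item Otherwise $(e,z)$ is absent.
\end{itemize}
The age does not decrease as $t$ moves away from $z$, and it takes every value in $\{0,\dots,T-1\}$ on both sides of $z$. So the rounds $-\rho,\dots,\rho$ are consecutive nonempty intervals. Their directions alternate, starting toward $V$.

\emph{Property (S2).} At time $z$, all edges of $(u,z)$ are in round $0$. For round $\pm i$ and a vertex $(x,y)$ on the relevant side, take the string $y$ and replace its digit in position $\tau_i(x)$ by $0$ or by $L+1$. At this time all edges of $(x,y)$ have age $\tau_i(x)$, because $\tau_i(x)\ge a(x)$ when $x\in V$. So they are all in round $-i$ or all in round $i$, respectively.

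\emph{Property (S1).} Fix a new time $t$. All edges of $(u,z)$ have the same age $\theta$. The out-edges among them correspond to out-edges of $u$ at the old time $\theta$, so there is at most one.

The same holds at $(v,y)$ if $t$ differs from $y$ above position $a(v)$. In that case the common age exceeds $a(v)$, so no edge of $(v,y)$ is in round $0$. Otherwise, all but at most one of the edges of $(v,y)$ have age $a(v)$ and point to $(v,y)$. The remaining edge has a smaller age, and it is an out-edge only if it is in round $0$.

So all out-degrees are at most one. Moreover, ages never increase along a directed path, and they strictly decrease when the path moves on to an edge in round $0$. A directed cycle would therefore have a constant age $\theta$ and no edge in round $0$. It would project to a directed closed walk at the old time $\theta$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
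Let $L=4k$. The graph $K_{L,L}$ has a $1$-round schedule with $L$ times, which presents the stars of the vertices of $V$ one at a time. Applying Lemma~\ref{lem:double} $h-1$ times gives $\rho=2^h-1$ rounds. The number of vertices is at most a tower of twos of height $h+O(1)$, where the constant depends on $k$. So we can take $h=\log^* n-O(1)$ and add isolated vertices.

Turn the schedule into an update sequence, performing deletions before insertions at each time. If $E$ is the edge set of the scheduled graph, there are at most $2|E|$ updates.

Consider any sequence of $k$-orientations. At time $\tau_i(x)$, at least $3/4$ of the edges of $x$ are directed into $x$. Fix $i<\rho$, and for each edge let $x$ and $x'$ be the endpoints to which it points in rounds $i$ and $i+1$ of the schedule. At least half of the edges are directed into $x$ at time $\tau_i(x)$ and into $x'$ at time $\tau_{i+1}(x')$. Each such edge is flipped between these two times, and for a given edge these periods do not overlap for different $i$. So there are at least $(\rho-1)|E|/2$ flips, which is $\Omega(2^{\log^* n})$ per update.
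\end{proof}

\section{Concluding Remarks}\label{sec:end}

With no extra color, the optimal recourse on fully dynamic forests is $\Theta(\log_\Delta n)$~\cite{KNS}. We have shown that with one extra color it is at most $2^{2^{O(\log^* n)}}$, amortized and deterministically, and that it is constant in several broad regimes. The following questions remain open.

\begin{enumerate}
\item Is $O(1)$ amortized recourse possible with one extra color for all $n$ and $\Delta$? For randomized algorithms, the open range is that of unbounded $\Delta$ below $C\lg n$. For deterministic algorithms, even $\Delta=3$ is open. By Theorem~\ref{thm:lb}, a positive answer cannot come from orientations of constant out-degree.
\item Can the bound of Theorem~\ref{thm:main} be made to hold for every update, in the worst case or in expectation, as it does on rooted forests?
\item Can the double exponential in Theorem~\ref{thm:main} be reduced to $2^{O(\log^* n)}$ for every $\Delta$?
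\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AKNSS} N. Alon, H. Kaplan, G. Nivasch, M. Sharir, and S. Smorodinsky. Weak $\epsilon$-nets and interval chains. \emph{J. ACM} 55(6), 2008.
\bibitem{BMN} A. Bar-Noy, R. Motwani, and J. Naor. The greedy algorithm is optimal for on-line edge coloring. \emph{Inform. Process. Lett.} 44(5), 1992.
\bibitem{BCPS} S. Bhattacharya, M. Costa, N. Panski, and S. Solomon. Arboricity-dependent algorithms for edge coloring. \emph{SWAT}, 2024.
\bibitem{BF} G. S. Brodal and R. Fagerberg. Dynamic representations of sparse graphs. \emph{WADS}, 1999.
\bibitem{BNSV} M. Bun, K. Nissim, U. Stemmer, and S. Vadhan. Differentially private release and learning of threshold functions. \emph{FOCS}, 2015.
\bibitem{CRV} A. B. G. Christiansen, E. Rotenberg, and J. Vlieghe. Sparsity-parameterised dynamic edge colouring. \emph{SWAT}, 2024.
\bibitem{CV} R. Cole and U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inform. and Control} 70(1), 1986.
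\bibitem{FPSS} J. Fox, J. Pach, B. Sudakov, and A. Suk. Erd\H{o}s--Szekeres-type theorems for monotone paths and convex bodies. \emph{Proc. London Math. Soc.} 105, 2012.
\bibitem{GP} M. Ghaffari and S. Peng. Constant-time dynamic edge coloring, via dynamic splitting and LLL. arXiv:2611.06611, 2026.
\bibitem{HTZ} M. He, G. Tang, and N. Zeh. Orienting dynamic graphs, with applications to maximal matchings and adjacency queries. \emph{ISAAC}, 2014.
\bibitem{HW} S. Hiken and N. Wein. Dynamic edge orientation on low-arboricity graphs: Breaking the $\log n$ barrier. arXiv:2611.10161, 2026.
\bibitem{KNS} H. Kaplan, D. Naori, and Y. Sadeh. Dynamic edge coloring of forests. arXiv:2605.09711, 2026.
\bibitem{KS} H. Kaplan and S. Solomon. Dynamic representations of sparse distributed networks: A locality-sensitive approach. \emph{SPAA}, 2018.
\bibitem{Kow} \L. Kowalik. Adjacency queries in dynamic sparse graphs. \emph{Inform. Process. Lett.} 102(5), 2007.
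\bibitem{MS} G. Moshkovitz and A. Shapira. Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem. \emph{Adv. Math.} 262, 2014.
\bibitem{SK} Y. Sadeh and H. Kaplan. Beyond Vizing chains: Improved recourse in dynamic edge coloring. arXiv:2602.09497, 2026.
\bibitem{LL} Dynamic graph orientation in $O(\log\log n)$ amortized time. Preprint, arXiv:2612.09982, 2026.
\bibitem{IL} Dynamic edge orientation in iterated logarithmic time. Preprint, arXiv:2612.13679, 2026.
\end{thebibliography}

\end{document}
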